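# A short proof that graphs of large average degree are antimagic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eccles proved that every graph with average degree at least 4182, no isolated edge and at most one isolated vertex is antimagic. We give a self-contained proof of about a page, using only elementary linear algebra and double counting. The proof lowers the constant to 52. It also works for arbitrary sets of real labels and arbitrary vertex weights, which answers a question of Eccles.

## 1. Introduction

All graphs are finite and simple. A graph with $m$ edges is *antimagic* if its edges can be labelled bijectively with $1,\dots,m$ so that the sums of the labels at the vertices are pairwise distinct. Hartsfield and Ringel [5] conjectured that every connected graph other than $K_2$ is antimagic.

### Previous results

Alon, Kaplan, Lev, Roditty and Yuster [1] proved the conjecture for $n$-vertex graphs of minimum degree at least $C\log n$. Eccles replaced this hypothesis by a constant lower bound on the average degree.

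**Theorem A (Eccles [4]).** *There is an absolute constant $d_0$ such that every graph with average degree at least $d_0$, no isolated edge and at most one isolated vertex is antimagic.*

Eccles obtains $d_0=4182$. His proof has seventeen lemmas. It passes to a core of large minimum degree and decomposes the core using a total dominating set, a star forest and a random partition. It then labels the core in five stages, controlling the vertex sums modulo two coprime integers. I know of no other proof of Theorem A.

Smaller constants are known under a *minimum* degree hypothesis. Deng [2] showed that minimum degree 15 suffices for bipartite graphs. Deng and Yu [3] recently showed that minimum degree 7 suffices for all graphs, even with prescribed vertex weights. Their proof also reserves a star forest and controls residues. It uses a polynomial degree bound for permutation sums, Hall's difference theorem and a lattice-path lemma. These results do not cover Theorem A, which allows almost all vertices to have degree one or two.

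Eccles [4, Question 2] also asked whether Theorem A remains true when $\{1,\dots,m\}$ is replaced by an arbitrary set of $m$ positive integers. Matamala and Zamora [6] handled arbitrary positive labels, with vertex weights, for graphs containing a spanning $K_{p,q}$ with $p,q\ge3$.

### What is new

The main contribution of this paper is a much simpler proof of Theorem A. With no extra work, it gives the following stronger statement.

**Theorem 1.** *Let $G=(V,E)$ be a graph with average degree at least $52$, no isolated edge and at most one isolated vertex. Let $L$ be any set of $|E|$ real numbers, and let $w:V\to\mathbb R$ be any function. Then there is a bijection $f:E\to L$ such that the numbers*
$$
w(v)+\sum_{b\in E:\ v\in b}f(b)\qquad (v\in V)
$$
*are pairwise distinct.*

Taking $w=0$ and $L=\{1,\dots,|E|\}$ gives Theorem A with $d_0=52$. Taking $w=0$ and $L$ arbitrary answers Eccles's question affirmatively.

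The proof needs no reduction to minimum degree, no star forest and no modular arithmetic. We go through the edges of a spanning forest. At each one, we exchange its label with that of another edge, so as to break ties between vertex sums without creating new ones. A rank argument shows that a suitable exchange exists for all but an exponentially small proportion of labellings. There are fewer than $|V|$ steps, each costing only a constant factor in the number of surviving labellings, so some labelling survives them all.

Some ingredients are familiar. Random labellings were used for this problem in [1]. Lemma 2 is the analogue for permutations of the observation, usually credited to Odlyzko [7], that a $d$-dimensional subspace contains at most $2^d$ sign vectors. The final double count is an instance of the standard switching method. Distinguishing two vertices by an edge containing exactly one of them is also the basis of the greedy steps in [4]. No result from these papers is assumed.

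## 2. The proof

Let $n=|V|$ and $m=|E|$, so that $m\ge 26n$. Fix any set $R$ of exactly $26n$ edges.

A *labelling* is a bijection $f:E\to L$, regarded as a point of $\mathbb R^E$. There are $m!$ labellings. For $x\in\mathbb R^E$ and $v\in V$, put
$$
s_v(x)=w(v)+\sum_{b\in E:\ v\in b}x(b).
$$
Two distinct vertices $u,v$ are *tied* in $f$ if $s_u(f)=s_v(f)$. We want a labelling with no ties.

For edges $a$ and $b$, let $x^{ab}$ be obtained from $x$ by exchanging the coordinates $x(a)$ and $x(b)$. Then
$$
s_v(x^{ab})=s_v(x)+(\mathbf 1_{v\in a}-\mathbf 1_{v\in b})\bigl(x(b)-x(a)\bigr). \tag{1}
$$
Given a labelling $f$ and an edge $a$, call an edge $b\in R$ *blocked* if some pair of vertices is tied in $f^{ab}$ but not in $f$. Call $f$ *bad for $a$* if at least $23n$ edges of $R$ are blocked.

We first show that bad labellings are rare. Call a system of linear equations, not necessarily homogeneous, *independent* if the linear parts of its equations are linearly independent.

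**Lemma 2.** *An independent system of $r$ linear equations on $\mathbb R^E$ is satisfied by at most $m!/r!$ labellings.*

*Proof.* By Gaussian elimination, there is a set of $m-r$ coordinates whose values determine a solution. There are $m!/r!$ ways to assign distinct elements of $L$ to these coordinates. ∎

**Lemma 3.** *For each edge $a$, at most $26^{-n}\,m!$ labellings are bad for $a$.*

*Proof.* Let $f$ be bad for $a$. For each blocked edge $b$, choose a pair $u,v$ that is tied in $f^{ab}$ but not in $f$. The exchange alters at least one of their two sums, so $b\ne a$ and we may assume that $u\in a\cup b$. Now $x=f$ is a solution of the equation $s_u(x^{ab})=s_v(x^{ab})$. By (1), this equation reads
$$
s_u(x)-s_v(x)+c\,\bigl(x(b)-x(a)\bigr)=0, \tag{2}
$$
where $c=\mathbf 1_{u\in a}-\mathbf 1_{u\in b}-\mathbf 1_{v\in a}+\mathbf 1_{v\in b}$. Since $s_u(f)\ne s_v(f)$, we have $c\ne0$.

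Consider the span of the linear parts of the chosen equations (2) together with the linear parts of the $n$ functions $s_v$. Because each $c$ is nonzero, this span contains the form $x(b)-x(a)$ for every blocked $b$. These forms are linearly independent, so the span has dimension at least $23n$. Hence some $22n$ of the chosen equations form an independent system.

As $a$ is fixed, equation (2) is determined by the triple $(b,u,v)$. For each $b$ there are at most $4n$ choices of $u\in a\cup b$ and $v\in V$, and the equations in our system come from $22n$ distinct edges $b\in R$. So every bad labelling satisfies one of a fixed list of at most $\binom{26n}{22n}(4n)^{22n}$ independent systems of $22n$ equations. By Lemma 2, the proportion of labellings that are bad for $a$ is at most
$$
\binom{26n}{4n}\frac{(4n)^{22n}}{(22n)!}
\le\Bigl(\frac{26e}{4}\Bigr)^{4n}\Bigl(\frac{4e}{22}\Bigr)^{22n}
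\le\Bigl(\frac{18^4}{2^{22}}\Bigr)^{n}
\le 26^{-n}.
$$
Here we used $\binom Nj\le N^j/j!$ and $j!\ge (j/e)^j$, then $e<2.75$, and finally $26\cdot18^4=2729376<2^{22}$. ∎

*Proof of Theorem 1.* Say that an edge *separates* two vertices if it contains exactly one of them. Choose a spanning tree in each component of $G$, and let $a_1,\dots,a_k$ be all the edges of these trees, so that $k<n$. Every pair of distinct vertices $u,v$ is separated by some $a_i$. Otherwise $\{u,v\}$ would be a union of components of $G$, that is, an isolated edge or two isolated vertices.

For $0\le i\le k$, let $\Omega_i$ be the set of labellings in which no tied pair is separated by any of $a_1,\dots,a_i$. Then $\Omega_0$ consists of all labellings, and the labellings in $\Omega_k$ have no ties. Put $p_i=|\Omega_i|/m!$ and $\varepsilon=26^{-n}$. We claim that
$$
p_i\ge\frac{p_{i-1}-\varepsilon}{26}\qquad(1\le i\le k). \tag{3}
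$$

Write $a=a_i$, and take any $f\in\Omega_{i-1}$ that is not bad for $a$. By Lemma 3, there are at least $(p_{i-1}-\varepsilon)\,m!$ such labellings. Of the $26n$ edges in $R$, fewer than $23n$ are blocked and fewer than $2n$ share a vertex with $a$. So at least $n$ edges $b\in R$ are unblocked and disjoint from $a$.

For each such $b$ we have $f^{ab}\in\Omega_i$. To see this, let $u,v$ be tied in $f^{ab}$. Since $b$ is not blocked, they are also tied in $f$, so none of $a_1,\dots,a_{i-1}$ separates them. Suppose that $a$ separates them, say $u\in a$ and $v\notin a$. By (1), the exchange changes $s_u$ by $t=f(b)-f(a)\ne0$, and it changes $s_v$ by $0$ or $-t$. This is impossible, because $u$ and $v$ are tied both before and after the exchange.

The map $(f,b)\mapsto(f^{ab},b)$ is injective, and it sends all the pairs just described into $\Omega_i\times R$. Therefore
$$
(p_{i-1}-\varepsilon)\,m!\cdot n\le p_i\,m!\cdot 26n,
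$$
which is (3).

Starting from $p_0=1$ and iterating (3), we obtain
$$
p_k\ \ge\ 26^{-k}-\varepsilon\sum_{j=1}^{k}26^{-j}\ >\ 26^{-k}-26^{-n}\ >\ 0 .
$$
So $\Omega_k$ is nonempty, and any of its members is the required labelling. ∎
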